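\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Smooth numbers as essential components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of integers is called an essential component if adding it increases the Schnirelmann density of every set whose density lies strictly between $0$ and $1$. Erd\H{o}s asked whether the numbers $2^a3^b$ form an essential component. We show that the answer is yes when $2$ and $3$ are replaced by any seven or more primes. In particular, the $17$-smooth numbers form an essential component. The main ingredient is a polynomial bound for the number of scales at which some real number has unusually many good approximations with smooth denominators. The case of two primes is not settled here.
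\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schnirelmann density} of a set $B$ of non-negative integers is
$$\sigma(B)=\inf_{n\ge 1}\frac{|B\cap[1,n]|}{n}.$$
As is customary, we adjoin $0$ to both summands when forming a sumset in this context. A set $H$ is an \emph{essential component} if $\sigma(B+H)>\sigma(B)$ for every $B$ with $0<\sigma(B)<1$. Given distinct primes $p_1,\ldots,p_d$, we write
$$\Gamma=\{p_1^{n_1}\cdots p_d^{n_d}: n_1,\ldots,n_d\ge 0\}$$
for the multiplicative semigroup that they generate. This set has only $O((\log x)^d)$ elements up to $x$. The purpose of this paper is to show that it is nevertheless an essential component once $d\geq 7$.

\subsection{Background}

Erd\H{o}s \cite{Erdos} proved that every additive basis is an essential component. Linnik \cite{Linnik} found the first essential component that is not a basis, and Wirsing \cite{Wirsing} found much thinner ones. Ruzsa \cite{Ruzsa87} determined how thin they can be. Every essential component has at least $(\log x)^{1+c}$ elements up to $x$, for some $c>0$ and all large $x$, and a random construction achieves $O((\log x)^{1+\varepsilon})$ elements for any given $\varepsilon>0$.

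Ruzsa's lower bound excludes the powers of a single prime, but it does not exclude the numbers $2^a3^b$. Erd\H{o}s repeatedly asked whether these form an essential component; see \cite{Ruzsa99} and \cite[Problem 1146]{Bloom}. As far as we know, no finitely generated multiplicative semigroup has previously been shown to be one.

The problem is governed by the distribution of the numbers $h\alpha$ modulo $1$ for $h\in\Gamma$. When $d\ge2$ and $\alpha$ is irrational, these are dense by a theorem of Furstenberg \cite{Furstenberg}, which was made effective by Bourgain, Lindenstrauss, Michel, and Venkatesh \cite{BLMV}. Density is not enough for our purposes. We need a \emph{positive proportion} of the numbers $h\alpha$ to stay away from the integers, uniformly in $\alpha$.

A related problem, studied by Badea and Grivaux \cite{BG}, asks whether $\{2^a3^b\}$ is a Kazhdan set in $\Z$. The very recent preprint \cite{Nonconc} concerns this problem and nonconcentration for circle maps. We have not been able to check its precise statements, we do not use it, and we claim no priority for the Kazhdan property of $\Gamma$. That property allows all of $\Gamma$ to be used at once, whereas our argument needs an estimate that involves only $\Gamma\cap[1,N]$ and is uniform in $N$.

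\subsection{Main results}

Throughout, all constants may depend on the primes $p_1,\ldots,p_d$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose $d\ge 7$. There is a constant $c>0$ such that every set $B$ of Schnirelmann density $\sigma$ satisfies
$$\sigma(B+\Gamma)\ge \sigma+c\,\sigma^2(1-\sigma)^4 .$$
In particular, $\Gamma$ is an essential component.
\end{theorem}

This falls short of Erd\H{o}s's original question: our method does not treat $2\le d\le 6$.

In Section~\ref{sec:essential}, we deduce Theorem~\ref{thm:main} from the next result, which is proved in Section~\ref{sec:gap}. As usual, $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer.

\begin{theorem}\label{thm:gap}
Suppose $d\ge7$. There is a constant $c>0$ such that for every integer $N\ge1$ there is a non-empty set $S_N\subseteq\Gamma\cap[1,N]$ with the following property: for every real $\alpha$ with $\|\alpha\|\ge 1/N$, at least $c|S_N|$ elements $h\in S_N$ satisfy $\|h\alpha\|\ge c$.
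\end{theorem}

\begin{cor}\label{cor:unitary}
Suppose $d\geq 7$. There is a constant $C\ge1$ such that for every unitary operator $U$ on a Hilbert space, every vector $f$, and every integer $N\ge 1$,
$$\max_{1\le t\le N}\|U^tf-f\|\le C\max_{h\in\Gamma\cap[1,N]}\|U^hf-f\|.$$
\end{cor}

The arithmetic content of the paper is in Section~\ref{sec:scales}. Say that a fraction $y/u$ in lowest terms is an \emph{$s$-approximant} of $\alpha$ if $u\in\Gamma$ and $|u\alpha-y|\le e^{-s}$. It is easy to see that $\alpha$ has $O(R^d)$ such fractions with $u\le e^{Rs}$. We show that a far stronger bound holds at all but a few scales $s$, for all $\alpha$ simultaneously.

\begin{theorem}\label{thm:scales}
For every $d\geq 2$ there is a constant $A$ such that the following holds for every $R\ge1$. For all but at most $AR^{17/4}$ values of $s\in\{1,2,4,8,\ldots\}$, every real number has at most $AR^{3/2}$ $s$-approximants with denominator at most $e^{Rs}$.
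\end{theorem}

The important feature is that the number of exceptions is polynomial in $R$. The problem has at least $R^{3/2}$ variables, and the quantitative Subspace Theorem of Evertse and Ferretti \cite{EF} has a bound that is exponential in the number of variables. We therefore give a direct proof. Its outline (successive minima, an auxiliary polynomial, and Roth's lemma) is that of Schmidt \cite{Schmidt}. We count the conditions on the auxiliary polynomial by applying the law of large numbers to filtrations, as Faltings and W\"ustholz \cite{FW} do. We avoid exterior powers by passing to initial forms, which extends Schmidt's reduction to two variables in each block.

The number seven comes from the inequality $17/4+3/2<6$, together with the need to work on subsets of $\Gamma$ of codimension one.

\subsection{Open questions}

The original problem remains the most interesting one.

\begin{question}
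Is $\Gamma$ an essential component for every $d\ge2$?
\end{question}

One could reduce the number of primes in Theorem~\ref{thm:main} by lowering the exponent $17/4$ sufficiently. We know of no reason for the number of exceptions in Theorem~\ref{thm:scales} to grow with $R$ at all.

\begin{question}
Can the density increment in Theorem~\ref{thm:main} be improved to $c\,\sigma(1-\sigma)$, as in Erd\H{o}s's theorem for bases?\end{question}

\section{Preliminaries}\label{sec:prelim}

Put $P=p_1\cdots p_d$. The \emph{position} of $h=\prod p_i^{n_i}\in\Gamma$ is $z(h)=(n_i\log p_i)_{i}\in\R^d$. We give $\Gamma$ the metric
$$\dist(h,h')=|z(h)-z(h')|_1=\log\frac{\lcm(h,h')}{\gcd(h,h')}.$$
The height of a fraction $a/b$ in lowest terms is $\hgt(a/b)=\log\max(|a|,|b|)$. For a polynomial $Q$, we write $|Q|_1$ for the sum of the absolute values of its coefficients. Cubes and boxes are always parallel to the axes.

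\begin{lemma}\label{lem:sep}
Let $s\ge2$. The denominators $u,u'$ of two distinct $s$-approximants of $\alpha$ satisfy $\dist(u,u')\ge s/2$. Consequently, for $t\ge1$, at most $(5dt)^d$ of the $s$-approximants have denominators whose positions lie in a given cube of side $ts$.
\end{lemma}

\begin{proof}
The two fractions differ by at least $1/\lcm(u,u')$ and at most $e^{-s}(1/u+1/u')$. Hence $e^s\le 2e^{\dist(u,u')}$. For the second claim, note that a half-open cube of side $s/(4d)$ contains at most one of the positions.
\end{proof}

We use Evertse's version of Roth's lemma, specialized to rational points.

\begin{lemma}[Evertse {\cite[Theorem 3]{Evertse}}]\label{lem:roth}
Let $m\ge2$ and $0<\varepsilon\le1$, and let $D_1,\ldots,D_m$ be positive integers with $D_j/D_{j+1}\ge 2m^3/\varepsilon$ for $j<m$. Let $G\in\Z[X_1,\ldots,X_m]$ be non-zero, of degree at most $D_j$ in $X_j$. Suppose $t_1,\ldots,t_m\in\Q$ satisfy
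$$D_j\hgt(t_j)>(3m^3/\varepsilon)^m\,(D_1+\cdots+D_m+\log|G|_1)\qquad\text{for all } j.$$
Then the Taylor expansion of $G$ at $(t_1,\ldots,t_m)$ contains a monomial $\prod_j(X_j-t_j)^{e_j}$ with $\sum_j e_j/D_j<\varepsilon$.
\end{lemma}

Next we record a standard concentration estimate for random monomials.

\begin{lemma}\label{lem:conc}
For $1\le j\le m$, let $n_j,E_j$ be positive integers, and let $\delta^{(j)}\in\R_{\ge0}^{n_j}$ satisfy $E_j|\delta^{(j)}|_1\le b$. Choose $\mu^{(j)}\in\Z_{\ge0}^{n_j}$ independently and uniformly subject to $|\mu^{(j)}|_1=n_jE_j$, and put $Z=\sum_j\mu^{(j)}\cdot\delta^{(j)}$. Then $\mathbb{E}Z=\sum_jE_j|\delta^{(j)}|_1$, and for all $\tau>0$,
$$\mathbb{P}(Z>\mathbb{E}Z+\tau)\le\frac{3mb^2}{\tau^2},\qquad \mathbb{P}(Z<\mathbb{E}Z-\tau)\le\exp\Big(-\frac{\tau^2}{6mb^2}\Big).$$
\end{lemma}

\begin{proof}
Each coordinate $\mu$ of $\mu^{(j)}$ has mean $E_j$, and
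$$\mathbb{E}\,\mu(\mu-1)=\frac{2n_jE_j(n_jE_j-1)}{n_j(n_j+1)}\le2E_j^2.$$
So $\mathbb{E}\mu^2\le3E_j^2$, and the triangle inequality in $L^2$ shows that $Z_j=\mu^{(j)}\cdot\delta^{(j)}$ satisfies $\mathbb{E}Z_j^2\le3b^2$. The first bound is now Chebyshev's inequality. Since $Z_j\ge0$, we also have $\mathbb{E}e^{-xZ_j}\le\exp(-x\mathbb{E}Z_j+3x^2b^2/2)$ for $x\ge0$. Markov's inequality with $x=\tau/(3mb^2)$ gives the second bound.
\end{proof}

Our last preliminary concerns matroids, for which we follow \cite{Oxley}. It will be used to handle linear relations with small coefficients among approximants. Let $\M$ be a matroid whose ground set $X$ is a finite subset of $\R^d$. Define its \emph{width} by
$$\wid(\M)=\sum_{i=1}^d\Big(\max_{B}\sum_{x\in B}x_i-\min_B\sum_{x\in B}x_i\Big),$$
where $B$ ranges over the bases. For $Y\subseteq X$, put $\conn(Y)=\rk Y+\rk(X\setminus Y)-\rk X$. We need three facts.
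\begin{enumerate}
\item[(M1)] The $i$th summand of $\wid(\M)$ equals $\int_\R\conn(\{x:x_i\le\beta\})\,d\beta$. Indeed, the greedy algorithm gives one basis that meets every set $\{x_i>\beta\}$ in $\rk\{x_i>\beta\}$ elements, and another that meets every such set in $\rk X-\rk\{x_i\le\beta\}$ elements. These are the extreme possibilities.
\item[(M2)] The union of a basis of the restriction $\M|Y$ and a basis of the contraction $\M/Y$ is a basis of $\M$. So the ranks of these two minors add up to $\rk X$, and their widths add up to at most $\wid(\M)$.
\item[(M3)] Contracting $Y$ lowers the rank of any subset of $X\setminus Y$ by at most $\conn(Y)$. This follows from submodularity.
\end{enumerate}

\begin{lemma}\label{lem:matroid}
Fix $C$, and let $R$ be sufficiently large in terms of $C$ and $d$. Let $X\subseteq[0,R]^d$ consist of $k\ge R^{3/2}$ points. Suppose that every unit cube contains at most $(5d)^d$ of them and that every cube of side $t\in[1,R]$ contains at most $3k(t/R)^{3/2}$ of them. Then no matroid $\M$ on $X$ satisfies all of
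$$\rk X\le CR,\qquad \wid(\M)\le CR,\qquad |Y|\le(2\rk Y+1)^d\ \text{ for every }Y\subseteq X.$$
\end{lemma}

\begin{proof}
Suppose $\M$ does, and put $g=(\log R)^2$. We build a binary tree in which each node carries a box, together with a minor of $\M$ on the points in that box. The root carries $[0,R]^d$ and $\M$. Consider a node whose box has longest side $t$ and whose matroid is $\M'$. We make it a leaf if it is \emph{small} ($t\le1$), or else \emph{wide} ($\wid(\M')>gt$), or else \emph{null} ($\M'$ has rank $0$).

If the node is not a leaf, then by (M1) we can cut the longest side in its middle third, avoiding $X$, so that the set $Y$ of points on one side has $\conn_{\M'}(Y)\le3g$. The two children carry the two pieces of the box and the matroids $\M'|Y$ and $\M'/Y$. The resulting tree has depth $T=O(\log R)$.

By (M2), the ranks of the leaves add up to at most $CR$, and so do their widths. The longest sides of the wide leaves therefore add up to at most $CR/g$. Since $(t/R)^{3/2}\le t/R$, the wide leaves contain at most $3Ck/g\le k/2$ points in total.

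Every internal node has positive rank, so it is an ancestor of a leaf of positive rank. Hence there are at most $CRT+1$ leaves. By (M3), the points in a null leaf have rank at most $3gT$ in $\M$, so there are at most $(6gT+1)^d$ of them. A small leaf has at most $(5d)^d$ points. The null and small leaves thus contain $O(R(\log R)^{3d+1})$ points in total. This is less than $k/2$, a contradiction.
\end{proof}

\section{Most scales have few approximants}\label{sec:scales}

An \emph{$(R,s)$-cluster} consists of a real number $\alpha$ and distinct $s$-approximants $r_i=y_i/u_i$ of $\alpha$, for $1\le i\le k$, such that:
\begin{itemize}
\item $R^{3/2}\le k\le R^{d+1}$ and $\gcd(u_1,\ldots,u_k)=1$;
\item the points $z(u_i)/s$ lie in $[0,R]^d$;
\item every cube of side $t\in[1,R]$ contains at most $3k(t/R)^{3/2}$ of these points.
\end{itemize}
Theorem~\ref{thm:scales} reduces to the following statement about clusters.

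\begin{prop}\label{prop:cluster}
There is a constant $R_0\geq(5d)^d$ such that for every $R\ge R_0$, an $(R,s)$-cluster exists for at most $R^{17/4}$ values of $s\in\{2,4,8,\ldots\}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:scales}, assuming Proposition~\ref{prop:cluster}]
Put $A_0=(5dR_0)^d$. Let $s\ge2$, and suppose $\alpha$ has more than $3A_0R^{3/2}$ $s$-approximants with denominator $u\le e^{Rs}$. Let $R'\geq 1$ be the least power of two such that some cube of side $R'$ contains more than $A_0R'^{3/2}$ of the points $z(u)/s$. Then $R'<2R$, and Lemma~\ref{lem:sep} gives $R'>R_0$.

Keep $k=\lceil A_0R'^{3/2}\rceil$ of the approximants from this cube. By Lemma~\ref{lem:sep}, we have $k\le R'^{d+1}$. A cube of side $t\in[1,R']$ contains at most $3k(t/R')^{3/2}$ of the points: this follows from the minimality of $R'$ when $t\le R'/2$, and it is trivial otherwise. Multiplying $\alpha$ and the $k$ approximants by the greatest common divisor of their denominators translates the positions and produces an $(R',s)$-cluster. The theorem follows by summing the bound of Proposition~\ref{prop:cluster} over the powers of two $R'<2R$.
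\end{proof}

For the rest of this section, $R$ is sufficiently large. We first analyze a single $(R,s)$-cluster with $s\ge\exp(R^4)$.

Put $n=k-1$ and $U=\log\max_iu_i\le dRs$. The lattice $\{h\in\Z^k:\sum_ih_iu_i=0\}$ has rank $n$ and covolume $(\sum_i u_i^2)^{1/2}$. Let $b_1,\ldots,b_n$ be independent lattice vectors realizing its successive minima for the Euclidean norm, and put $\ell_l=\log|b_l|_2$. Then $0\le\ell_1\le\cdots\le\ell_n$, and Minkowski's second theorem gives
\begin{equation}\label{eq:mink}
\sum_{l=1}^n\ell_l\le U+k\log k\le(d+1)Rs .
\end{equation}
The vectors $\beta_l=(u_ib_{l,i})_{i\le k}$ form a basis of the hyperplane $\{T_1+\cdots+T_k=0\}$ in $\Q^k$. Let $V$ be the space of linear forms on this hyperplane. It has the basis $T_1,\ldots,T_n$, and also the basis $Y_1,\ldots,Y_n$ dual to $\beta_1,\ldots,\beta_n$.

We begin by finding a gap in the successive minima.

\begin{lemma}\label{lem:gap}
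There is an index $\rho$ with $n-4(d+1)R\le\rho<n$ such that
\begin{equation}\label{eq:gap}
\ell_{\rho+1}-\ell_\rho\ge\frac{s}{16(d+1)R},
\end{equation}
and such that every $c$ in $W=\operatorname{span}(\beta_1,\ldots,\beta_\rho)$ satisfies $\sum_ic_ir_i=0$.
\end{lemma}

\begin{proof}
If $\ell_l\le s/2$, then the integer $\sum_ib_{l,i}y_i=\sum_ib_{l,i}(y_i-u_i\alpha)$ has absolute value at most $\sqrt k\,e^{-s/2}<1$. It therefore vanishes, which says that $\sum_i\beta_{l,i}r_i=0$. The $r_i$ are not all equal, so this cannot hold for every $l$. Thus $\ell_n>s/2$.

By \eqref{eq:mink}, at most $4(d+1)R<n$ of the $\ell_l$ exceed $s/4$. So the sequence passes from at most $s/4$ to more than $s/2$ in at most $4(d+1)R$ steps. Take the largest of these steps.
\end{proof}

Choose $J\subseteq\{1,\ldots,n\}$ of size $\rho$ such that the $T_b$ with $b\in J$ are coordinates on $W$. The annihilator of $W$ in $V$ is $\operatorname{span}(Y_{\rho+1},\ldots,Y_n)$, and it has a basis of the form
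\begin{equation}\label{eq:echelon}
T_a-\sum_{b\in J}t_{ab}T_b\qquad(a\in\{1,\ldots,n\}\setminus J).
\end{equation}

\begin{lemma}\label{lem:height}
Some coefficient $t_{ab}$ has height greater than $s/k^5$.
\end{lemma}

\begin{proof}
Suppose not. Then the $t_{ab}$ have a common denominator that is at most $e^{s/k^3}$, so $W$ has a basis of integer vectors with entries at most $ke^{2s/k^3}$ in absolute value. The maximal minors $\pi_I$ of this basis, indexed by the $\rho$-subsets $I$ of $\{1,\ldots,k\}$, are integers with $|\pi_I|\le e^{s/k}$.

Let $\M$ be the matroid formed by the images of the standard basis vectors in $\Q^k/W$, with the $i$th element placed at $z(u_i)/s$. Its bases are the complements of the sets $I$ with $\pi_I\ne0$. We check the three conditions of Lemma~\ref{lem:matroid}. First, the rank is $k-\rho\le4(d+1)R+1$.

Second, we bound the width. Let $q_I$ be the maximal minors of $b_1,\ldots,b_\rho$, and put $u_I=\prod_{i\in I}u_i$. Hadamard's inequality and \eqref{eq:mink} give $|q_I|\le e^{(d+1)Rs}$. The numbers $u_Iq_I$ are the minors of $\beta_1,\ldots,\beta_\rho$, so they are proportional to the $\pi_I$. When $\pi_I$ and $\pi_{I'}$ are non-zero, it follows that
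$$\frac{u_I}{u_{I'}}=\frac{\pi_Iq_{I'}}{\pi_{I'}q_I}$$
has height at most $(d+2)Rs$. Each coordinate of $z(u_I)-z(u_{I'})$ is then at most $(d+2)Rs$ in absolute value. Hence $\wid(\M)\le d(d+2)R$.

Third, let $Y$ be any set of elements. Divide each axis into half-open intervals of length $1/(4d)$, and suppose that the $j$th coordinates of the points of $Y$ occupy $N_j$ intervals. Lemma~\ref{lem:sep} gives $|Y|\le N_1\cdots N_d$. By taking every second occupied interval, we find $\lfloor N_j/2\rfloor$ elements of $Y$ whose $j$th coordinates are positive and differ pairwise by at least $1/(4d)$.

We claim that these elements are independent. By Cramer's rule, a circuit among them would give a relation $\sum c_ir_i=0$ with integer coefficients $0<|c_i|\le e^{s/k}$. For these elements we have $|r_i|_{p_j}=e^{z_j(u_i)}$. Since $1/k<1/(4d)$, one term of the relation would be strictly larger $p_j$-adically than all the others, which is impossible. So $N_j\le2\rk Y+1$ for each $j$, and $|Y|\le(2\rk Y+1)^d$. This contradicts Lemma~\ref{lem:matroid}.
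\end{proof}

Fix $a$, $b$, and $t=t_{ab}$ as in Lemma~\ref{lem:height}. Give the variables $T_1,\ldots,T_n$ real grades $\omega_i$ as follows. Set $\omega_a=\omega_b=0$, and let the other grades be pairwise distinct, negative on $J$, and positive off $J$. For a non-zero polynomial $Q$, let $\ini(Q)$ be the sum of its terms of highest total grade.

\begin{lemma}\label{lem:initial}
There are a basis $Y_1',\ldots,Y_n'$ of $V$ with $Y_l'\in\operatorname{span}(Y_l,\ldots,Y_n)$ and indices $l^-\le\rho<l^+$ such that:
\begin{itemize}
\item $\ini(Y'_{l^+})=T_a-tT_b$;
\item $\ini(Y'_{l^-})$ is a form in $T_a,T_b$ that is not a multiple of $T_a-tT_b$;
\item the other $\ini(Y_l')$ are the variables $T_i$ with $i\le n$ and $i\ne a,b$, in some order.
\end{itemize}
\end{lemma}

\begin{proof}
We construct $Y'_n,Y'_{n-1},\ldots$ in turn so that their initial forms are independent. Start with $Y_l$. As long as its initial form is a combination of the $\ini(Y'_{l'})$ with $l'>l$, subtract the corresponding combination of the $Y'_{l'}$. This lowers the highest grade and never produces $0$, so the process stops.

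The $n$ initial forms are independent and homogeneous for the grading. After scaling, they therefore consist of the $T_i$ with $i\ne a,b$, together with two forms in $T_a,T_b$. The initial forms of the basis \eqref{eq:echelon} are $T_a-tT_b$ and the $T_i$ with $i\notin J\cup\{a\}$. These $n-\rho$ forms have distinct grades, so the initial form of every non-zero element of $\operatorname{span}(Y_{\rho+1},\ldots,Y_n)$ is a multiple of one of them. Hence, after scaling, they are exactly the $\ini(Y_l')$ with $l>\rho$.
\end{proof}

Define $\theta\in\R_{\ge0}^n$ by setting $\theta_a=\theta_b=\ell_{l^-}$, and $\theta_i=\ell_l$ whenever $i\ne a,b$ and $\ini(Y'_l)=T_i$. By \eqref{eq:gap},
\begin{equation}\label{eq:theta}
|\theta|_1=\sum_l\ell_l-(\ell_{l^+}-\ell_{l^-})\le\sum_l\ell_l-\frac{s}{16(d+1)R}.
\end{equation}
We will reach a contradiction by accumulating this deficit over many clusters.

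\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Put $m=\lceil R^4(\log R)^2\rceil$ and $K=R^{d+1}$. Suppose that clusters exist for more than $R^{17/4}$ powers of two. Then we can choose $(R,s_j)$-clusters for $1\le j\le m$, with each $s_j$ a power of two, such that
\begin{equation}\label{eq:scales}
s_1\ge\exp\big(R^4(\log R)^4\big),\qquad s_{j+1}/s_j\ge2m^3K^2 .
\end{equation}
We attach an index $j$ to the objects defined above for the $j$th cluster. Set
$$D=s_m,\qquad E_j=\frac{D}{s_j},\qquad D_j=n_jE_j,\qquad \tau=\frac{mD}{16(d+1)(2d+6)R},\qquad \Xi=\sum_jD_j\log K.$$
Note that $\Xi\le mKD(\log K)/s_1\le\tau/7$.

Let $\mathcal V$ be the space of rational polynomials in the variables $T_i^{(j)}$, where $j\le m$ and $i\le n_j$, that are homogeneous of degree $D_j$ in the $j$th block for each $j$. We have $\dim\mathcal V\le e^{\Xi}$. Give $Y_l^{(j)}$ the \emph{weight} $\ell_l^{(j)}$, and let the weight of a monomial be the sum of the weights of its factors. The average weight of a $Y$-monomial in $\mathcal V$ is
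$$\Omega=\sum_jE_j\sum_l\ell_l^{(j)}.$$
We will construct a non-zero $Q\in\mathcal V$ whose $Y$-monomials all have weight at least about $\Omega$, and then show that this is impossible. Every application of Lemma~\ref{lem:conc} below has $b=(d+1)RD$. Its two bounds are then at most $1/2$ and at most $\eta=\exp(-c(\log R)^2)$, respectively, for a constant $c>0$.

\medskip\noindent\emph{Step 1: comparing two filtrations.}
Let $v$ range over the places $\infty,p_1,\ldots,p_d$. Work for the moment in a single block, and omit $j$. Put $w_{v,i}=\log|u_i|_v$, so that $\sum_vw_{v,i}=0$, and let $i_v\le k$ maximize $w_{v,i}$. Since the $u_i$ have no common factor, $\sum_vw_{v,i_v}=U$.

Define the \emph{$v$-size} of a monomial $\prod_i T_i^{\mu_i}$ to be $\sum_i\mu_iw_{v,i}$. Let $\deg_v^0$ of a polynomial be the largest $v$-size of a monomial in its expansion in $T_1,\ldots,T_n$. Define $\deg_v$ in the same way, but using the expansion in the $T_i$ with $i\ne i_v$, which we call the \emph{$v$-expansion}. On $V$ we have $\deg_v\le\deg_v^0$, because $T_{i_v}=-\sum_{i\ne i_v}T_i$.

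Any two filtrations of a finite-dimensional space have a common adapted basis. Choose such a basis of $V$ for $\deg^0_v$ and $\deg_v$, and let $\delta_v\in\R^n_{\ge0}$ list the values of $\deg_v^0-\deg_v$ on its elements. Then
$$|\delta_v|_1=\sum_{i\ne k}w_{v,i}-\sum_{i\ne i_v}w_{v,i}=w_{v,i_v}-w_{v,k},\qquad\text{so}\qquad\sum_v|\delta_v|_1=U\le dRs .$$

Now return to $\mathcal V$, adding $v$-sizes over the blocks. Put $M_v=\sum_jE_j|\delta_v^{(j)}|_1$. By \eqref{eq:mink},
\begin{equation}\label{eq:Mv}
\sum_vM_v=\sum_jE_jU_j\ge\Omega-2\Xi .
\end{equation}
The monomials in the common bases form a basis of $\mathcal V$ that is adapted to both $\deg_v^0$ and $\deg_v$. By Lemma~\ref{lem:conc}, all but a fraction $\eta$ of them satisfy $\deg_v^0-\deg_v\ge M_v-\tau$. So for every real $x$, the condition $\deg_v\le x-M_v+\tau$ defines a subspace of codimension at most $\eta\dim\mathcal V$ in the space $\{\deg_v^0\le x\}$.

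\medskip\noindent\emph{Step 2: the auxiliary polynomial.}
By Lemma~\ref{lem:conc} and \eqref{eq:theta}, at least half of the monomials $T^\mu\in\mathcal V$ satisfy
\begin{equation}\label{eq:support}
\sum_j\mu^{(j)}\cdot\theta^{(j)}\le\Omega-\frac{mD}{16(d+1)R}+\tau=\Omega-(2d+5)\tau .
\end{equation}
All $v$-sizes are at most $mKdRD$ in absolute value. By the pigeonhole principle, there is a set $\mathcal A$ of at least $R^{-O(1)}\dim\mathcal V$ monomials satisfying \eqref{eq:support} on which each $v$-size varies by at most $\tau$. Let $x_v$ be the largest $v$-size on $\mathcal A$. The $v$-sizes of any one monomial add up to $0$, so
\begin{equation}\label{eq:xv}
\sum_vx_v\le(d+1)\tau .
\end{equation}

We seek $Q$ in the span of $\mathcal A$ such that
\begin{equation}\label{eq:cond}
\deg_vQ\le x_v-M_v+\tau\qquad\text{for every }v.
\end{equation}
This asks that certain coefficients of the $v$-expansions of $Q$ vanish. It is a homogeneous linear system with integer coefficients of absolute value at most $e^\Xi$. By Step 1, its rank is at most $(d+1)\eta\dim\mathcal V\le|\mathcal A|/2$. Apply Siegel's lemma to a maximal independent set of the equations. We obtain a non-zero solution with integer coefficients of absolute value at most $|\mathcal A|e^\Xi$. Thus $|Q|_1\le e^{3\Xi}$, and each $v$-expansion of $Q$ has integer coefficients whose absolute values add up to at most $e^{4\Xi}$.

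\medskip\noindent\emph{Step 3: every monomial has large weight.}
To expand $Q$ in the $Y$-variables, we substitute $T_i=u_i\sum_lb_{l,i}Y_l$ in each block. Let $\gamma$ be a non-zero coefficient in the result, and let $w$ be the weight of its monomial. Then $\gamma$ is an integer. Making the substitution in the $v$-expansion and using \eqref{eq:cond}, we find that
$$\log|\gamma|_p\le x_p-M_p+\tau\quad(p=p_1,\ldots,p_d),\qquad\log|\gamma|_\infty\le x_\infty-M_\infty+\tau+5\Xi+w .$$
For the last bound, we used that $|b_{l,i}|\le e^{\ell_l}$ and that a product of $D_j$ linear forms in $n_j$ variables expands into $n_j^{D_j}$ terms. Since $\sum_v\log|\gamma|_v\ge0$, the estimates \eqref{eq:Mv} and \eqref{eq:xv} give
\begin{equation}\label{eq:lower}
w\ge\Omega-(2d+2)\tau-7\Xi\ge\Omega-(2d+3)\tau .
\end{equation}
Give $Y_l'$ the weight $\ell_l$ as well. Each $Y_l$ is a combination of the $Y'_{l'}$ with $l'\ge l$. Hence \eqref{eq:lower} also holds for every monomial in the expansion of $Q$ in the $Y'$-variables.

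\medskip\noindent\emph{Step 4: some monomial has small weight.}
Take initial forms with respect to the grades $\omega$ of all the blocks together. The monomials in the forms $\ini(Y_l')$ are linearly independent. So $\ini(Q)$ is obtained from the $Y'$-expansion of $Q$ by keeping some of its terms and replacing each $Y_l'$ by $\ini(Y_l')$. Giving $\ini(Y'_l)$ the weight $\ell_l$, we see that every monomial in this expansion of $\ini(Q)$ satisfies \eqref{eq:lower}.

Regard $\ini(Q)$ as a polynomial in the variables other than the pairs $T^{(j)}_{a_j},T^{(j)}_{b_j}$. Fix a monomial in those variables whose coefficient $Q_0$ is non-zero. Then $Q_0$ is homogeneous in each pair, and $|Q_0|_1\le e^{3\Xi}$. Let $G$ be obtained from $Q_0$ by setting $T^{(j)}_{a_j}=X_j$ and $T^{(j)}_{b_j}=1$.

We apply Lemma~\ref{lem:roth} to $G$ at $(t_1,\ldots,t_m)$, with $\varepsilon=1/K$. By \eqref{eq:scales}, we have $D_j/D_{j+1}\ge2m^3K$. Since $m\log(3m^3K)=O(R^4(\log R)^3)$, Lemma~\ref{lem:height} and \eqref{eq:scales} also give
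$$D_j\hgt(t_j)>\frac{D}{K^5}>(3m^3K)^m\cdot4\Xi .$$
So the Taylor expansion of $G$ has a monomial with exponents $e_j$ satisfying $\sum_je_j/D_j<1/K$. In each block, $\ini(Y'_{l^-})$ is a combination of $T_b$ and $T_a-tT_b$. Therefore the expansion of $Q_0$ in the forms $\ini(Y'_{l^\pm})$ also has a monomial in which the exponents $e_j$ of the forms $\ini(Y'_{l^+})$ satisfy $\sum_je_j/D_j<1/K$.

Multiplying this by our fixed monomial gives a monomial in the expansion of $\ini(Q)$ in the forms $\ini(Y_l')$. Let $T^\mu\in\mathcal A$ be any term of $\ini(Q)$ that contributes to $Q_0$. By the definition of $\theta$, the weight of our monomial is
$$\sum_j\mu^{(j)}\cdot\theta^{(j)}+\sum_je_j\big(\ell^{(j)}_{l^+}-\ell^{(j)}_{l^-}\big).$$
By \eqref{eq:mink} and the bound $D_js_j\le KD$, the second sum is at most $(d+1)RD\le\tau$. By \eqref{eq:support}, the weight is then at most $\Omega-(2d+4)\tau$. This contradicts \eqref{eq:lower}.
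\end{proof}

\section{Many smooth multiples are far from integers}\label{sec:gap}

It suffices to prove the remaining results for $d=7$, which we assume from now on. Put $\lambda=\log P$.

Fix $\alpha$ and $0<\delta<1/2$. For a rational number $r$, define the \emph{class}
$$C_r=\{h\in\Gamma: hr\in\Z,\ h|\alpha-r|<\delta\}.$$
If $h\in C_r$, then $hr$ is the integer nearest to $h\alpha$. So the classes partition the set $\{h\in\Gamma:\|h\alpha\|<\delta\}$. If $h,h'\in C_r$ and $g=\gcd(h,h')$, then $\max(h,h')/g\ge e^{\dist(h,h')/2}$, and so
\begin{equation}\label{eq:gcd}
g\in C_r\qquad\text{and}\qquad g|\alpha-r|<\delta e^{-\dist(h,h')/2}.
\end{equation}

Call $Z\subseteq\Gamma$ a \emph{sheet of side $M$} if deleting one of the seven exponents gives a bijection $h\mapsto\bar h$ from $Z$ onto a translate of $\{0,\ldots,M-1\}^6$, and moreover $\dist(h,h')\le2\lambda|\bar h-\bar h'|_\infty$ for all $h,h'\in Z$. Theorem~\ref{thm:scales} implies that classes of small diameter cannot fill a sheet.

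\begin{lemma}\label{lem:sheet}
There are constants $\delta\in(0,1/P)$, $\gamma\in(0,1)$, and $M_0$ such that the following holds for every $\alpha$. Let $Z$ be a sheet of side $M\ge M_0$, and suppose that every set $Z\cap C_r$ has diameter at most $\gamma M$. Then $\|h\alpha\|\ge\delta$ for at least half of the elements $h\in Z$.
\end{lemma}

\begin{proof}
We take $\delta=e^{-s_0}$, where $s_0$ is a large power of two chosen below. Suppose $Z\cap C_r$ is non-empty and has diameter $\Delta_r$. Let $s(r)$ be the largest power of two that is at most $s_0+\Delta_r/2$. Then $s(r)\ge s_0$ and $\Delta_r<4s(r)$, so $|Z\cap C_r|=O(s(r)^6)$. Apply \eqref{eq:gcd} to a pair of elements realizing the diameter. This gives $h_r\in Z\cap C_r$ and $g_r\in\Gamma$ with
$$\dist(g_r,h_r)\le4s(r),\qquad g_rr\in\Z,\qquad g_r|\alpha-r|\le e^{-s(r)}.$$

Fix $s$ and a power of two $R$ with $Rs\le M$. Split $Z$ into $O((M/Rs)^6)$ pieces corresponding to boxes with sides at most $Rs$. Consider the classes with $s(r)=s$ for which $h_r$ lies in a given piece, and let $G$ be the greatest common divisor of their $g_r$. These $g_r$ are within distance $O(Rs)$ of one another, so $g_r/G\le e^{C_1Rs}$ for a constant $C_1\ge1$. The numbers $Gr$ are distinct $s$-approximants of $G\alpha$, and the denominator of $Gr$ divides $g_r/G$.

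Say that $s$ is \emph{$R$-regular} if it is not one of the exceptions in Theorem~\ref{thm:scales} for the parameter $C_1R$. In that case, each piece accounts for $O(R^{3/2})$ classes. The classes with $s(r)=s$ then cover
\begin{equation}\label{eq:cover}
O\big((M/Rs)^6\cdot R^{3/2}\cdot s^6\big)=O(M^6R^{-9/2})
\end{equation}
elements of $Z$. The implied constant does not depend on $s_0$.

Let $R_1$ be a large power of two. Choose $s_0>\lambda$ so that every power of two $s\ge s_0$ is $R_1$-regular, and put $\gamma=1/R_1$ and $M_0=2s_0R_1$. Then $s(r)\le M/R_1$ for every $r$. For each power of two $s\in[s_0,M/R_1]$, let $R(s)\ge R_1$ be the largest power of two $R$ such that $Rs\le M$ and $s$ is $R$-regular.

If $R(s)=R$, then either $Rs\le M<2Rs$ or $s$ is not $2R$-regular. By Theorem~\ref{thm:scales}, each value of $R$ therefore arises from $O(R^{17/4})$ values of $s$. Summing \eqref{eq:cover}, we find that the number of elements of $Z$ covered by classes is
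$$O\Big(M^6\sum_{R=R_1,2R_1,4R_1,\ldots}R^{17/4-9/2}\Big)=O(M^6R_1^{-1/4}).$$
This is at most $M^6/2$ if $R_1$ is large enough.
\end{proof}

It remains to find a set of size $O((\log N)^6)$ that contains, for every $\alpha$, a large sheet to which Lemma~\ref{lem:sheet} applies. If some class is large, we will place the sheet just outside it, where there is no room for another large class.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For bounded $N$ we can take $S_N=\{1\}$, so assume that $N$ is large. Take $\delta$ and $\gamma$ from Lemma~\ref{lem:sheet}, and put
$$L=\log N,\qquad\zeta=\frac{\gamma}{4\lambda},\qquad q=\Big\lfloor\frac{\gamma\zeta L}{8\lambda^2}\Big\rfloor .$$
Let $S_N$ consist of those $h\in\Gamma\cap[1,N]$ for which either some exponent of $h$ is a multiple of $q$ (possibly $0$), or $X/p_7<h\le X$ for some $X\in\{N,Ne^{-q},Ne^{-2q},\ldots\}$. Since $L/q$ is bounded, $|S_N|=O(L^6)$. Given $\alpha$ with $\|\alpha\|\ge1/N$, it is therefore enough to find a sheet $Z\subseteq S_N$ of side $M\ge\lfloor\zeta L/\lambda\rfloor$ that satisfies the hypothesis of Lemma~\ref{lem:sheet}.

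If $C_r$ meets $[1,N]$, then the denominator $u_r$ of $r$ lies in $\Gamma$, and
$$C_r=\{h\in\Gamma:u_r\mid h,\ h<Y_r\},\qquad\text{where }Y_r=\frac{\delta}{|\alpha-r|}\in(0,\infty].$$
Call such a class \emph{large} if $\min(N,Y_r)>u_re^{\zeta L}$.

First, suppose that no class is large. Then every $C_r\cap[1,N]$ has diameter at most $2\zeta L$. Put $M=\lfloor L/\lambda\rfloor$, and let $Z$ consist of the numbers $p_1^{n_1}\cdots p_6^{n_6}$ with $0\le n_i<M$. This sheet works because $2\zeta L\le\gamma M$.

In the two remaining cases we put $M=\lfloor\zeta L/\lambda\rfloor$. For large $N$, both $2q\lambda$ and $2(\lambda+q)$ are at most $\gamma M$.

Second, suppose that some large class $C_r$ has $u_r>1$. Let $p^a$, with $a\geq1$, be the exact power of a prime $p$ dividing $u_r$. Let $a'$ be the largest multiple of $q$ that is less than $a$, and put
$$Z=\Big\{u_r\,p^{a'-a}\prod_{p_i\ne p}p_i^{n_i}:0\le n_i<M\Big\}\subseteq S_N .$$
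Then $Z$ is disjoint from $C_r$, while $p^{a-a'}Z\subseteq C_r$. Suppose that $h,h'\in Z\cap C_{r'}$ have $\dist(h,h')>2q\lambda$. Their greatest common divisor $g$ lies in $Z$, and \eqref{eq:gcd} shows that $p^{a-a'}g\in C_{r'}$. This number also lies in $C_r$, and $r'\ne r$, which is impossible. So all the diameters are at most $2q\lambda$.

Finally, suppose that some large class $C_r$ has $u_r=1$. Then $|\alpha-r|=\|\alpha\|\ge1/N$, so $e^{\zeta L}<Y_r\le N/P$. Choose $X\in\{N,Ne^{-q},\ldots\}$ with $PY_r\le X<Pe^qY_r$. For each choice of $0\le n_1,\ldots,n_6<M$, there is a unique $n_7\ge0$ with $X/p_7<\prod_ip_i^{n_i}\le X$. These products form a sheet $Z\subseteq S_N$. They all exceed $Y_r$, so $Z$ is disjoint from $C_r$. If $h,h'\in Z\cap C_{r'}$, then their greatest common divisor $g$ lies in $C_{r'}$ and hence not in $C_r$. Thus
$$Y_r\le g\le Xe^{-\dist(h,h')/2},$$
which gives $\dist(h,h')\le2(\lambda+q)$, as required.
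\end{proof}

\section{Essential components}\label{sec:essential}

The passage from Theorem~\ref{thm:gap} to Theorem~\ref{thm:main} uses familiar ideas. The link between exponential sums and essential components is central to \cite{Ruzsa87}, and the averaging over shifts is due to Erd\H{o}s \cite{Erdos}.

\begin{proof}[Proof of Corollary~\ref{cor:unitary}]
We may assume that $N\ge2$. Choose $h_0\in\Gamma$ with $N/(2P)<h_0\le N/2$. We claim that for all real $\alpha$ and $1\le t\le N$,
$$\sin^2(\pi t\alpha)=O\Big(\sin^2(\pi h_0\alpha)+\frac1{|S_N|}\sum_{h\in S_N}\sin^2(\pi h\alpha)\Big).$$
If $\|\alpha\|\ge1/N$, then the average is bounded below by Theorem~\ref{thm:gap}. Otherwise,
$$|\sin(\pi t\alpha)|\le\pi N\|\alpha\|\qquad\text{and}\qquad|\sin(\pi h_0\alpha)|\ge2h_0\|\alpha\|\ge N\|\alpha\|/P.$$
This proves the claim. Now integrate it against the spectral measure $\nu$ of $f$, for which $\|U^tf-f\|^2=\int4\sin^2(\pi t\alpha)\,d\nu(\alpha)$.
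\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $0\in B$ and $\sigma>0$. Fix $n\geq 1$, and write $|B\cap[1,n]|=\beta n$, so that $\beta\ge\sigma$. For $t\ge0$, put
$$\Delta(t)=|\{x\in[1,n]:x\notin B,\ x-t\in B\}|,\qquad\Delta^*=\max_{h\in\Gamma}\Delta(h).$$
The set $B+\Gamma$ has at least $\beta n+\Delta^*$ elements in $[1,n]$. We will show that
\begin{equation}\label{eq:goal}
\Delta^*\ge c\,\sigma^2(1-\beta)^4n
\end{equation}
for a constant $c\in(0,1/4]$. This suffices, since $\beta+c\sigma^2(1-\beta)^4$ is increasing in $\beta$. We may assume that $\beta<1$.

If $x$ is counted by $\Delta(t+t')$, then either $x$ is counted by $\Delta(t)$ or $x-t$ is counted by $\Delta(t')$. So $\Delta$ is subadditive. Moreover,
$$\sum_{t=1}^n\Delta(t)=\sum_{x\in[1,n]\setminus B}|B\cap[0,x-1]|\ge\sigma\sum_{x\in[1,n]\setminus B}x\ge\kappa n^2,\qquad\text{where }\kappa=\frac{\sigma(1-\beta)^2}{2}.$$
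Hence $\Delta(t_0)\ge\kappa n$ for some $t_0\le n$.

Let $U$ be the shift on $\ell^2(\Z)$, and let $f$ be the indicator function of $B_n=B\cap[0,n]$. Then $\|U^tf-f\|^2=2|(B_n+t)\setminus B_n|$, which lies between $2\Delta(t)$ and $2\Delta(t)+2t$. Corollary~\ref{cor:unitary} therefore gives
$$\Delta(t)\le C^2(\Delta^*+N)\qquad\text{whenever }0\le t\le N.$$

Take $N=\lfloor\kappa n/(2C^2)\rfloor$. If $N=0$, then $\Delta^*\ge\Delta(1)\ge1>\kappa n/(2C^2)$, which gives \eqref{eq:goal}. Otherwise, choose $g\in\Gamma$ with $N/P<g\le N$, and write $t_0=ag+t$ with $0\le t<g$. Then $a\le Pn/N\le4PC^2/\kappa$, and subadditivity gives
$$\kappa n\le a\Delta(g)+\Delta(t)\le\Big(\frac{4PC^2}{\kappa}+C^2\Big)\Delta^*+\frac{\kappa n}{2}.$$
So $\Delta^*\ge\kappa^2n/(10PC^2)$, and \eqref{eq:goal} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} C. Badea and S. Grivaux, Kazhdan constants, continuous probability measures with large Fourier coefficients and rigidity sequences, \emph{Comment. Math. Helv.} \textbf{95} (2020), 99--127.

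\bibitem{Bloom} T. F. Bloom, Erd\H{o}s problems, \url{https://www.erdosproblems.com}.

\bibitem{BLMV} J. Bourgain, E. Lindenstrauss, P. Michel, and A. Venkatesh, Some effective results for $\times a\times b$, \emph{Ergodic Theory Dynam. Systems} \textbf{29} (2009), 1705--1722.

\bibitem{Erdos} P. Erd\H{o}s, On the arithmetical density of the sum of two sequences one of which forms a basis for the integers, \emph{Acta Arith.} \textbf{1} (1936), 197--200.

\bibitem{Evertse} J.-H. Evertse, An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma, \emph{Acta Arith.} \textbf{73} (1995), 215--248.

\bibitem{EF} J.-H. Evertse and R. G. Ferretti, A further improvement of the Quantitative Subspace Theorem, \emph{Ann. of Math.} \textbf{177} (2013), 513--590.

\bibitem{FW} G. Faltings and G. W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} \textbf{116} (1994), 109--138.

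\bibitem{Furstenberg} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} \textbf{1} (1967), 1--49.

\bibitem{Linnik} Yu. V. Linnik, On Erd\H{o}s's theorem on the addition of numerical sequences, \emph{Mat. Sbornik} \textbf{10(52)} (1942), 67--78.

\bibitem{Nonconc} \emph{Nonconcentration for circle endomorphisms and lacunary Kazhdan sets}, preprint, arXiv:2612.50253.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Ruzsa87} I. Z. Ruzsa, Essential components, \emph{Proc. London Math. Soc.} \textbf{54} (1987), 38--56.

\bibitem{Ruzsa99} I. Z. Ruzsa, Erd\H{o}s and the integers, \emph{J. Number Theory} \textbf{79} (1999), 115--163.

\bibitem{Schmidt} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{Wirsing} E. Wirsing, Thin essential components, in \emph{Topics in Number Theory}, Colloq. Math. Soc. J\'anos Bolyai 13, North-Holland, 1976, 429--442.

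\end{thebibliography}

\end{document}
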